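\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ax}{\mathsf{Ax}}
\newcommand{\fix}{\mathsf{Fix}}
\newcommand{\T}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmkintro}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the Entropy-Cardinality inequality]{A short proof of the Entropy-Cardinality inequality\\ for groups with acylindrical splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}
We give a short, self-contained proof of the inequality of Cerocchi and Sambusetti which bounds the size of a generating set $S$ by its entropy, for a group $G$ with a non-elementary, $k$-acylindrical action on a tree. The proof reduces to summing the degrees of a finite tree, and gives the better estimate $\Ent(G,S)\ge \log(2\sqrt{|S|}+3)/(8k+24)$.

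\tableofcontents

\section*{Introduction}

This note concerns the growth of a finitely generated group $G$ acting, without inversions, on a simplicial tree $\T$. Following Sela \cite{Sela}, the action is called {\em $k$-acylindrical}, for an integer $k\ge0$, if only the identity fixes two vertices at distance greater than $k$. It is {\em non-elementary} if $G$ fixes no vertex and preserves no line. Given a finite generating set $S$, not necessarily symmetric, we write $|g|_S$ for the word length and put $S^R=\{g\in G : |g|_S\le R\}$. The {\em entropy} of $(G,S)$ is
$$\Ent(G,S)=\lim_{R\to\infty}\frac1R\log|S^R| .$$
Our purpose is to give an elementary proof of the following statement.

\begin{thmintro}[Entropy-Cardinality inequality]\label{main}
Suppose that $G$ has a non-elementary, $k$-acylindrical action without inversions on a tree, and let $S$ be a generating set with $n<\infty$ elements. Then the ball $S^{8(k+3)}$ contains a basis of a free group of rank at least $\sqrt n+2$. In particular,
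\begin{equation}\label{EC}
\Ent(G,S)\ \ge\ \frac{\log\left(2\sqrt n+3\right)}{8(k+3)} .
\end{equation}
\end{thmintro}

\begin{rmkintro}
Under the same hypotheses, the main theorem of Cerocchi and Sambusetti \cite[Theorem 1]{CS} asserts that
$$\Ent(G,S)\ \ge\ \frac{\log\left(\sqrt[32]{n}-1\right)}{80(k+3)} .$$
This follows from (\ref{EC}) for all $n$ and $k$.
\end{rmkintro}

Inequalities of this kind go back to the work of Arzhantseva and Lysenok \cite{AL} on hyperbolic groups. For trees, we know of three earlier approaches. The proof in \cite{CS} describes the normalizers of hyperbolic elements, finds many short conjugates with distinct axes, and passes repeatedly to subfamilies until the axes form one of four configurations, which are then treated separately.

The second approach is the method of \cite{AL}, extended by Fujiwara \cite{Fuj} to acylindrical actions on hyperbolic spaces with short hyperbolic elements, and by Cui, Jiang and Yang \cite{CJY} to relatively hyperbolic groups. One takes a point minimizing the displacement of $S$, and a short hyperbolic element whose translation length is comparable to this displacement. From it one builds a second hyperbolic element, with a precise control of its maximal elementary subgroup. Finally, one shows that many conjugates of a power of the latter are free generators.

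The third approach is through product sets. Delzant and Steenbock \cite[Theorem 1.11]{DS}, after Safin \cite{Saf} and Button \cite{But}, use energy minimization, reduced products and periodic elements to estimate the products of any set of large displacement which is not contained in a virtually cyclic subgroup; see Kerr \cite{Kerr} and Wan--Yang \cite{WY} for ways around the displacement hypothesis. The last two approaches reach well beyond trees, and the third also controls products without inverses. We make no claim in these directions.

\vspace{1mm}
As in \cite{AL} and \cite{CS}, we look for a free subgroup of large rank with short generators. The simplification comes from counting {\em vertices} rather than axes. Call a vertex a trifurcation if three of the components of its complement contain axes of short hyperbolic elements. Two disjoint axes provide one trifurcation, and its translates by short elements are trifurcations too. By acylindricity there are at least $\sqrt n$ such translates. Now $m$ trifurcations, {\em however they are placed in the tree}, give $m+2$ disjoint ping-pong domains. Thus we need no analysis of configurations, no description of the stabilizers of axes, and no information on how far the generators move points.

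The individual tools are classical. Lemma \ref{disjoint} combines a lemma of Serre \cite[I.6.5]{Serre} with the usual bound on the overlap of two axes, and both are also used in \cite{CS}. The count of $m+2$ branches for $m$ trifurcations, and the name, are familiar from the Burton--Keane argument in percolation theory \cite{BK}. What is new, to our knowledge, is that this count, applied to an orbit, suffices for Theorem \ref{main}. All these tools are proved below.

\vspace{1mm}
The finiteness theorems of \cite{CS} use the inequality through the bound it gives on $|S|$, so (\ref{EC}) can be substituted in their proofs. In Section \S\ref{secappl} we record the resulting bounds.

\begin{corintro}\label{cor}
Let $G$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] Every finite generating set with $\Ent(G,S)\le E$ has $|S|\le\frac14e^{16(k+3)E}$.
\item[(ii)] If $G$ is the fundamental group of a closed Riemannian manifold of volume entropy at most $E$ and diameter at most $D$, then $G$ is generated by at most $\frac14e^{32(k+3)ED}$ elements.
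\end{itemize}
\end{corintro}

\section{Free subgroups of groups with acylindrical splittings}

{\small\em
\noindent After recalling the ping-pong lemma (\S\ref{ssbasic}), we find two short elements with disjoint axes (\S\ref{ssdisjoint}) and count the branches at trifurcations (\S\ref{sscount}). Theorem \ref{main} is deduced in \S\ref{ssproof}.
}

\vspace{1mm}
Throughout this section, $G$, $\T$ and $S$ are as in Theorem \ref{main}. Acylindricity will be used twice, in the following form:
\begin{equation}\label{acyl}
\text{\em two elements of $G$ which agree on two vertices at distance $>k$ are equal.}
\end{equation}

\subsection{Basic facts on axes and branches}\label{ssbasic}${}$

\noindent We view $\T$ as a metric space with edges of length $1$, and refer to \cite[I.6]{Serre} for the following notions. An element $g$ is {\em elliptic} if it fixes a vertex. Its fixed points then form a subtree $\fix(g)$, which contains the midpoint of $[x,gx]$ for every $x$. Otherwise $g$ is {\em hyperbolic}: it preserves a unique line $\ax(g)$, which it translates by an integer $\tau(g)\ge1$.

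We write $p_A$ for the nearest point projection onto a line $A$. It commutes with the elements preserving $A$, and sends any connected set disjoint from $A$ to a single vertex. If $p_A(x)\ne p_A(y)$, then $[x,y]$ contains $[p_A(x),p_A(y)]$.

A {\em branch at a vertex $v$} is a connected component of $\T\setminus\{v\}$. Its complement is connected, and $v$ is its only boundary point.

\begin{lem}[Ping-pong]\label{pingpong}
Let $g_1,\dots,g_r$, with $r\ge3$, be hyperbolic elements whose axes lie in pairwise disjoint branches $X_1,\dots,X_r$. Then they freely generate a free group of rank $r$.
\end{lem}

{\em Proof.}
The connected set $\T\setminus X_i$ projects to a single vertex $x_i$ of $\ax(g_i)$. For $q\neq0$, its image under $g_i^q$ projects to $g_i^qx_i\ne x_i$; hence $g_i^q(\T\setminus X_i)\subset X_i$. Consider a word $w=g_{i_1}^{q_1}\cdots g_{i_l}^{q_l}$ with non-zero exponents and distinct consecutive indices, and choose $j\notin\{i_1,i_l\}$. Then $wX_j\subset X_{i_1}$, so $w\ne1$.
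\qed

\subsection{Two disjoint axes with bounded $S$-lengths}\label{ssdisjoint}

\begin{lem}\label{disjoint}
There exist hyperbolic elements $h,b\in G$ with disjoint axes, such that $|h|_S\le2$ and $|b|_S\le4k+14$.
\end{lem}

{\em Proof.}
Suppose that every element of $S^2$ is elliptic. Given $s,t\in S$, take $x$ fixed by $st$. The midpoint of $[x,tx]=[x,s^{-1}x]$ is then fixed by both $s$ and $t$. So the subtrees $\fix(s)$, for $s\in S$, meet pairwise. Finitely many pairwise intersecting subtrees have a common vertex, and this vertex is fixed by $G$, a contradiction. Thus some $h\in S^2$ is hyperbolic. Put $A=\ax(h)$ and $\tau=\tau(h)$.

Since $G$ preserves no line, there is $s\in S$ with $A':=sA\ne A$. The line $A'$ is the axis of $h'=shs^{-1}$. The projection $J=p_{A'}(A)$ is either a single vertex or the intersection $A\cap A'$, and we claim that
$$\diam(J)\le\tau+k .$$
Otherwise $A\cap A'$ contains a path of $\tau+k+1$ edges, which we orient in the direction of $h$. One of $h'^{\pm1}$ translates in the same direction, also by $\tau$, so it agrees with $h$ on the first $k+1$ edges. By (\ref{acyl}) it equals $h$, which contradicts $A'\neq A$.

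The element $f=sh^{k+2}s^{-1}$ translates $A'$ by $(k+2)\tau>\tau+k$. So the lines $A$ and $fA$ have disjoint projections $J$ and $fJ$ on $A'$, and are therefore disjoint. We take $b=fhf^{-1}$, whose axis is $fA$. As $|f|_S\le2k+6$, we have $|b|_S\le4k+14$.
\qed

\subsection{Free subgroups of large rank from trifurcations}\label{sscount}

\begin{defn}[Trifurcation]
A vertex $v$ is an {\em $L$-trifurcation} if there are three distinct branches at $v$, each containing the axis of a hyperbolic element of $S^L$.
\end{defn}

\noindent By conjugation, if $v$ is an $L$-trifurcation then $gv$ is an $(L+2|g|_S)$-trifurcation.

\begin{prop}\label{count}
Let $Y$ be a set of $m\ge1$ vertices which are $L$-trifurcations. Then $S^L$ contains a basis of a free group of rank $m+2$.
\end{prop}

{\em Proof.}
Let $K$ be the finite subtree spanned by $Y$. It has one more vertex than it has edges, so $\sum_{v}(\deg_Kv-2)=-2$, the sum running over its vertices. The vertices of $K$ outside $Y$ have degree at least $2$, whence
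$$\sum_{y\in Y}\deg_Ky\ \le\ 2m-2 .$$
Choose three branches at each $y\in Y$, as in the definition. A branch at $y$ which meets $Y$ begins with an edge of $K$, so at most $\deg_Ky$ branches at $y$ meet $Y$. Therefore at least
$$3m-(2m-2)=m+2$$
of the chosen branches avoid $Y$. These are distinct connected components of $\T\setminus Y$, so they are pairwise disjoint, and Lemma \ref{pingpong} applies.
\qed

\subsection{Proof of the Entropy-Cardinality inequality, Theorem \ref{main}}\label{ssproof}${}$

\noindent Let $h,b$ be given by Lemma \ref{disjoint}, with axes $A,B$, and let $c$ be the vertex $p_A(B)$. The lines $h^{-1}B$, $B$, $hB$ are disjoint from $A$ and project to $h^{-1}c$, $c$, $hc$. Any segment joining two of them thus passes through $c$, so they lie in three distinct branches at $c$. They are the axes of $h^{-1}bh$, $b$, $hbh^{-1}$; hence $c$ is a $(4k+18)$-trifurcation.

The vertex $c'=h^{k+1}c$ is at distance greater than $k$ from $c$. By (\ref{acyl}), the map $s\mapsto(sc,sc')$ is injective on $S$, so that
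$$n\ \le\ |Sc|\cdot|Sc'| .$$
One of the two sets $Sc$, $Sc'$ therefore has $m\ge\sqrt n$ elements. Each of them is of the form $gc$ with $|g|_S\le2k+3$, and so is an $L$-trifurcation for
$$L=(4k+18)+2(2k+3)=8(k+3).$$
By Proposition \ref{count}, the ball $S^L$ contains a basis of a free group of rank $m+2$. Counting the reduced words of length $R$ in this basis, we find
$$|S^{LR}|\ \ge\ (2m+3)^R\ \ge\ (2\sqrt n+3)^R$$
for every integer $R\ge1$, and (\ref{EC}) follows.
\qed

\section{Applications}\label{secappl}

{\em Proof of Corollary \ref{cor}.}
In case (i), inequality (\ref{EC}) gives $2\sqrt{|S|}\le e^{8(k+3)E}$, as required.

For (ii), fix a point $x$ in the Riemannian universal covering, and consider the finite set $S=\{g\in G: d(x,gx)\le2D\}$. Given $g\in G$, cut a path from $x$ to $gx$ into pieces of length at most $\varepsilon$. Each cut point is within $D$ of the orbit $Gx$, so $g$ is a product of elements which move $x$ by at most $2D+\varepsilon$. For small $\varepsilon$ these belong to $S$, because the action is proper. Thus $S$ generates $G$. The elements of $S^R$ move $x$ by at most $2DR$, and the volume entropy is the exponential growth rate of the orbit $Gx$. Hence $\Ent(G,S)\le2DE$, and we conclude by (i).
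\qed

\end{document}
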